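\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Qell}{\mathbb{Q}_{\ell}}
\newcommand{\Zell}{\mathbb{Z}_{\ell}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\zfrak}{\mathfrak{z}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
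\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Nomizu-van Est theorem for normal \(\ell\)-adic Lie subgroups of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A theorem of Taïbi computes, in Ekedahl's triangulated categories, the derived invariants of an algebraic representation under a compact open subgroup of a unipotent group over \(\Qell\).
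  We consider an arbitrary closed normal \(\ell\)-adic Lie subgroup \(N\) of an arbitrary profinite group \(K\), and all finite-dimensional continuous representations of \(K\).
  We prove that their derived \(N\)-invariants come from bounded complexes of finite-dimensional representations of \(K/N\) if and only if \(N\) injects into an \(\ell\)-adic Lie quotient of \(K\).
  They are then computed by an explicit functor whose inflation to \(K\) is a direct summand of the Chevalley-Eilenberg complex.
  For every prime \(\ell\), this functor also gives bounded complexes of lattices exactly when \(N\) has no element of order \(\ell\).
  The condition on \((K,N)\) can fail for \(N=\Zell\) and \(K\) a finitely generated pro-\(\ell\) group.
  We also show that Taïbi's theorem holds, with its compatibilities, for every connected linear algebraic group in place of a unipotent one.
\end{abstract}

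\tableofcontents

\section{Introduction}

Nomizu \cite{Nom} and van Est \cite{vE} showed that a lattice in a real unipotent group has the same real cohomology as the Lie algebra of that group.
For a compact \(\ell\)-adic Lie group \(N\) with Lie algebra \(\nfrak\), acting continuously on a finite-dimensional vector space \(V\) over a finite extension \(E\) of \(\Qell\), the corresponding result is Lazard's isomorphism \(H^q(N,V) \simeq H^q(\nfrak,V)^N\) \cite{Laz}.
When \(N\) is normal in a profinite group \(K\) one often needs more, namely the object \(R\Gamma(N,V)\) of Ekedahl's category \(D^+(K/N,E)\) \cite{Eke}.
Motivated by Pink's formula for direct images on Shimura varieties \cite{Pin}, Taïbi \cite[Theorem 11.1]{Tai} computed this object in the following case.
Let \(\Nbf\) be a unipotent group over \(\Qell\) with an action of a linear algebraic group \(\Hbf\), let \(K\) be compact open in \((\Nbf \rtimes \Hbf)(\Qell)\), and let \(N = K \cap \Nbf(\Qell)\).
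Then for bounded complexes \(V\) of algebraic representations there is a functorial isomorphism
\begin{equation} \label{eq:Taibi}
  R\Gamma(N, F_E(V)) \simeq F_E(C^\bullet(\nfrak, V)).
\end{equation}
Here \(F_E\) is the natural functor from bounded complexes of finite-dimensional continuous representations to Ekedahl's category, and \(K/N\) acts on the Chevalley-Eilenberg complex \(C^\bullet(\nfrak,V)\) through \(\Hbf\).

Our aim is to remove the three hypotheses of this theorem: unipotence, the semi-direct product, and algebraicity.
Without a splitting the right-hand side of \eqref{eq:Taibi} has to change.
For example, let \(N\) be the centre of the three-dimensional Heisenberg group \(K\) over \(\Zell\).
Then \(C^\bullet(\nfrak,E) = E \oplus E[-1]\), and \eqref{eq:Taibi} would give \(\dim H^1(K,E)=3\) instead of \(2\).
So the first question is whether \(R\Gamma(N,F_E(V))\) comes from a bounded complex of finite-dimensional representations of \(K/N\) at all.
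This does not follow formally from the finiteness of its cohomology, because \(F_E\) is not full.

Theorem \ref{thm:main} answers this question for every profinite group \(K\) and every closed normal subgroup \(N\) which is an \(\ell\)-adic Lie group.
The answer is positive for all continuous \(V\) if and only if \emph{some continuous homomorphism from \(K\) to an \(\ell\)-adic Lie group is injective on \(N\)}.
This holds for instance if \(K\) is an \(\ell\)-adic Lie group, if \(K\) is a semi-direct product of \(N\) with any profinite group, or if \(N\) has finite centre.
Under this condition we obtain
\begin{equation} \label{eq:intro_main}
  R\Gamma(N, F_E(V)) \simeq F_E(\Rcal_N(V))
\end{equation}
for an explicit functor \(\Rcal_N\).
The inflation of \(\Rcal_N(V)\) to \(K\) is a direct summand of \(C^\bullet(\nfrak,V)\), with cohomology \(H^\bullet(\nfrak,V)^N\).
If \(N\) has no element of order \(\ell\) then \eqref{eq:intro_main} holds with integral coefficients, \(\Rcal_N\) taking bounded complexes of lattices to bounded complexes of lattices up to quasi-isomorphism; this hypothesis on \(N\) is necessary.
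This extends \cite[Corollary 7.9]{Tai}, which concerns split extensions with \(N\) nilpotent and unipotent coefficients.
As there, the integral model is not claimed to be a Chevalley-Eilenberg complex.
In Proposition \ref{pro:example} we give a pro-\(\ell\) group with three generators and a central subgroup \(\Zell\) for which no formula like \eqref{eq:intro_main} exists, even for \(V=E\).
Finally Theorem \ref{thm:alg} shows that \eqref{eq:Taibi} itself holds for every connected linear algebraic group \(\Nbf\), with the three compatibilities stated in \cite{Tai}.

The proof in \cite{Tai} uses polynomial cochains of bounded degree and an induction along a central series.
We use instead \emph{all} representative functions on \(K\), that is, all matrix coefficients of lattices.
They include the locally constant functions, so the comparison with torsion coefficients becomes immediate.
The difficulty moves to showing that the resulting complex has finitely generated cohomology.
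This is false for \(N=K=\mathrm{SL}_2(\Zell)\), because representative cochains do not see \(H^3(N,E)\).
We correct it by allowing arbitrary continuous cochains in the direction of the semi-simple quotient of \(\nfrak\).
Finiteness then reduces to a vanishing statement for the radical of \(\nfrak\), which follows from Ado's theorem.

Representative cochains were introduced for real Lie groups by Hochschild and Mostow \cite{HM}.
Hochschild \cite{Hoc} compared the cohomology of locally finite modules over a Lie algebra with the cohomology of its radical.
Section \ref{sec:Lie} adapts these ideas, and the factorization theorem of Hochschild and Serre \cite{HS}, to normal subgroups of profinite groups.
The use of universal extensions in Section \ref{sec:obstruction} is in the spirit of \cite{DE}.
Lazard's isomorphism has been refined to integral coefficients for certain groups by Huber, Kings and Naumann \cite{HKN}, extended to locally analytic representations by Tamme \cite{Tam}, and lifted to derived categories of solid representations by Rodrigues Jacinto and Rodríguez Camargo \cite{RR1,RR2}.
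These results concern cohomology groups or complexes of infinite-dimensional representations.
As far as we know they do not provide finite-dimensional complexes carrying an action of \(K/N\).

The paper is organized as follows.
Section \ref{sec:prelim} fixes notation and states the results that we quote.
In Section \ref{sec:cochains} we define \(\Rcal_N\) and compare it with \(R\Gamma(N,-)\).
Section \ref{sec:Lie} relates it to Lie algebra cohomology, and Section \ref{sec:finite} proves finiteness.
In Section \ref{sec:morphisms} we compute morphisms between objects in the image of \(F_E\).
Section \ref{sec:obstruction} contains the converse and the counterexample.
The two main theorems are assembled in Section \ref{sec:main}.

\section{Locally finite representations and Ekedahl's categories}
\label{sec:prelim}

Let \(\Ocal\) be the ring of integers of \(E\) and \(\varpi\) a uniformizer.
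Tensor products are over \(\Ocal\), and a subscript \(E\) denotes extension of scalars to \(E\).
Multiple complexes are replaced by their total complexes.
``Lie group'' means \(\ell\)-adic Lie group.
Lie algebras are over \(\Qell\), and modules over them are \(E\)-linear unless stated otherwise.

Let \(K\) be a profinite group.
We write \(\Rep(K,\Ocal)\) (resp.\ \(\Rep(K,E)\)) for the category of continuous representations of \(K\) on finitely generated \(\Ocal\)-modules (resp.\ finite-dimensional \(E\)-vector spaces).
A \emph{lattice} is a torsion-free object of \(\Rep(K,\Ocal)\).
Let \(\Mcal(K)\) be the abelian category of \emph{locally finite} \(\Ocal[K]\)-modules, those which are unions of objects of \(\Rep(K,\Ocal)\).
Let \(\Mcal(K,E)\) be its subcategory of \(E\)-vector spaces.
For \(M\) in \(\Mcal(K)\) and a profinite set \(Y\), let \(C(Y,M)\) be the module of continuous maps from \(Y\) to finitely generated submodules of \(M\).
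It is an exact functor of \(M\), and consists of the locally constant maps if \(M\) is torsion.
We define \(H^q(K,M)\) using such cochains.
This commutes with filtered unions, and is the usual continuous cohomology on \(\Rep(K,\Ocal)\) and \(\Rep(K,E)\).

Let \(\Acal(K)\) be the category of inverse systems \((M_i)_{i \geq 1}\), where \(M_i\) is a smooth \(\Ocal/\varpi^i[K]\)-module.
By \cite[\S 2]{Eke}, Ekedahl's category \(D^+(K,\Ocal)\) is equivalent to the full subcategory of \(D^+(\Acal(K))\) of \emph{normalised} complexes, those for which the maps \(M_{i+1} \otimes^L_{\Ocal/\varpi^{i+1}} \Ocal/\varpi^i \to M_i\) are isomorphisms.
If \(M\) is a bounded below complex of torsion-free objects of \(\Mcal(K)\), then
\[ F(M) := (M/\varpi^i M)_{i \geq 1} \]
is normalised.
All objects that we meet will be of this form, so morphisms between them can be computed in \(D^+(\Acal(K))\).

For a closed normal subgroup \(N\) of \(K\), the functor \(R\Gamma(N,-): D^+(\Acal(K)) \to D^+(\Acal(K/N))\) is the derived functor of \(N\)-invariants, and it is right adjoint to inflation.
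We have \(R^q\Gamma(N,(M_i)_i) = (H^q(N,M_i))_i\), because the right-hand side is a \(\delta\)-functor effaced by \(M_i \to C(K,M_i)\).

\begin{lemm} \label{lem:models}
  \begin{enumerate}
  \item Every bounded below complex in \(\Mcal(K)\) receives a quasi-isomorphism from a bounded below complex of torsion-free objects, and \(F\) induces an exact functor \(D^+(\Mcal(K)) \to D^+(K,\Ocal)\).
    Every bounded complex in \(\Rep(K,\Ocal)\) receives a quasi-isomorphism from a bounded complex of lattices.
  \item The functor \(D^b(\Rep(K,\Ocal)) \to D^+(\Mcal(K))\) is fully faithful.
    Its essential image consists of the complexes whose total cohomology is finitely generated.
    The same holds over \(E\) for \(D^b(\Rep(K,E)) \to D^+(\Mcal(K,E))\).
  \end{enumerate}
\end{lemm}
\begin{proof}
  For \(A\) in \(\Rep(K,\Ocal)\) choose \(n\) such that \(\varpi^n A\) is torsion-free, and a surjection from a permutation lattice \(P\) onto \(A/\varpi^n A\).
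  The fibre product of \(A\) and \(P\) over \(A/\varpi^n A\) is a lattice surjecting onto \(A\).
  Hence every bounded below complex \(M\) is a quotient \(Q/Q'\) of a bounded below complex of torsion-free objects, and the cone of \(Q' \to Q\) is the desired resolution.
  If \(M\) is bounded with finitely generated terms, so can \(Q\) be chosen.
  An acyclic complex of torsion-free \(\Ocal\)-modules stays acyclic modulo \(\varpi^i\), and the first point follows.

  For the second point it suffices to show the following: if \(M\) is bounded with finitely generated cohomology, every finitely generated subcomplex lies in a finitely generated subcomplex \(M'\) such that \(M' \to M\) is a quasi-isomorphism.
  By descending induction on \(q\), enlarge the term of degree \(q\) so that its cocycles surject onto \(H^q(M)\) and \(dM'^q = M'^{q+1} \cap dM^q\).
\end{proof}

As in \cite{Tai} we put \(D^+(K,E) = D^+(K,\Ocal)[\ell^{-1}]\).
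By \cite[Lemma 2.5]{Tai} the functor \(A \mapsto A_E\) is an equivalence from \(D^b(\Rep(K,\Ocal))[\ell^{-1}]\) to \(D^b(\Rep(K,E))\).
Thus \(F\) induces
\[ F_E: D^b(\Rep(K,E)) \longrightarrow D^+(K,E), \qquad F_E(A_E) = F(A). \]
This functor is also denoted \(F\) in \cite{Tai}.

\begin{theo}[Lazard, Serre] \label{thm:Lazard}
  Let \(G\) be a compact Lie group with Lie algebra \(\gfrak\).
  \begin{enumerate}
  \item For \(A\) in \(\Rep(G,\Ocal)\) the modules \(H^q(G,A)\) are finitely generated.
    If \(G\) has no element of order \(\ell\), its \(\ell\)-cohomological dimension is \(\dim G\).
  \item For \(V\) in \(\Rep(G,E)\), locally analytic cochains compute \(H^q(G,V)\), and differentiating them at the identity gives an isomorphism \(H^q(G,V) \simeq H^q(\gfrak,V)^G\).
  \end{enumerate}
\end{theo}

See \cite[V.2]{Laz} and \cite{Ser} for the first point.
For the second see \cite[V.2.3.10 and V.2.4.10]{Laz}, and \cite[\S\S 4--5]{Tam} for the description by differentiation.
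Since \(\gfrak\) acts trivially on \(H^q(\gfrak,V)\), the group \(G\) acts on it through a finite quotient.
Taking invariants is exact on such representations, so the second point extends to bounded complexes by the five lemma.
It extends to objects of \(\Mcal(G,E)\) by passing to the limit.

We use Ado's theorem in the following form \cite[\S 7]{Bou}: a finite-dimensional Lie algebra in characteristic zero has a faithful finite-dimensional representation in which every nilpotent ideal acts by nilpotent endomorphisms.

\section{Group cohomology using representative cochains}
\label{sec:cochains}

Let \(R(K) \subset C(K,\Ocal)\) be the algebra of matrix coefficients of lattices.
Equivalently, it consists of the functions whose translates \((gf)(x) = f(g^{-1}x)\) span a finitely generated module.
It is a torsion-free object of \(\Mcal(K)\).

\begin{lemm} \label{lem:RK}
  Let \(M\) be a torsion-free object of \(\Mcal(K)\), let \(I = R(K) \otimes M\), and let \(N\) be a closed normal subgroup of \(K\).
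  \begin{enumerate}
  \item \(I\) is naturally isomorphic to \(R(K) \otimes M_0\), where \(M_0\) is \(M\) with the trivial action.
  \item \(I/\varpi^i I\) is \(N\)-acyclic, and \(I^N/\varpi^i I^N \to (I/\varpi^i I)^N\) is bijective.
  \item If \(M\) is an \(E\)-vector space then \(I\) is injective in \(\Mcal(K,E)\).
  \end{enumerate}
\end{lemm}
\begin{proof}
  View elements of \(I\) as maps \(\varphi: K \to M\).
  The isomorphism in the first point sends \(\varphi\) to \(x \mapsto x^{-1}\varphi(x)\).
  We may therefore assume \(M=M_0\), so that \(I^N = R(K/N) \otimes M\).
  The submodule \(R(K)\) of \(C(K,\Ocal)\) is saturated and contains the locally constant functions.
  Hence \(R(K)/\varpi^i = C(K,\Ocal/\varpi^i)\), and likewise for \(K/N\).
  So \(I/\varpi^i = C(K,M/\varpi^i)\) and \(I^N/\varpi^i = C(K/N,M/\varpi^i)\), which gives the second point.
  For the third, evaluation at \(1\) identifies \(\Hom_K(W,I)\) with \(\Hom_E(W,M)\) for \(W\) in \(\Mcal(K,E)\).
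\end{proof}

\emph{From now on \(N\) is a closed normal subgroup of \(K\) which is a Lie group, and \(H=K/N\).}
The group \(K\) acts continuously on \(\nfrak = \Lie N\).
Let \(\rfrak\) be the radical of \(\nfrak\), let \(\sfrak = \nfrak/\rfrak\), and let \(S\) be the image of \(K\) in \(\Aut(\sfrak)\).
All derivations of \(\sfrak\) are inner.
So \(S\) is a compact Lie group with Lie algebra \(\sfrak\), and the image \(\overline{N}\) of \(N\) in \(S\) is open.
The kernel \(N_0\) of \(N \to S\) is normal in \(K\) and has Lie algebra \(\rfrak\).

Let \(\Bcal^n = R(K)^{\otimes (n+1)}\), a module of functions on \(K^{n+1}\).
Let \(\Lcal^n \subset C(S^{n+1},\Ocal)\) be the submodule of functions which are locally finite under \emph{diagonal} left translation by \(S\).
Both \(\Bcal\) and \(\Lcal\) are differential graded algebras in \(\Mcal(K)\), with
\begin{align*}
  d\varphi(x_0,\dots,x_{n+1}) &= \sum_j (-1)^j \varphi(x_0,\dots,\widehat{x_j},\dots,x_{n+1}), \\
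  (\varphi\psi)(x_0,\dots,x_{p+q}) &= \varphi(x_0,\dots,x_p)\,\psi(x_p,\dots,x_{p+q}).
\end{align*}

\begin{defi}
  Let \(\Pcal = \Lcal \otimes \Bcal\).
  For a bounded below complex \(M\) of torsion-free objects of \(\Mcal(K)\), put
  \[ \Rcal_N(M) = (\Pcal \otimes M)^N. \]
  This is a bounded below complex of torsion-free objects of \(\Mcal(H)\).
\end{defi}

By the first point of Lemma \ref{lem:RK} each functor \(M \mapsto (\Pcal^n \otimes M)^N\) is exact.
So \(\Rcal_N\) induces an exact functor \(D^+(\Mcal(K)) \to D^+(\Mcal(H))\).
We have \(\Rcal_N(M_E) = \Rcal_N(M)_E\).

\begin{prop} \label{pro:comparison}
  The unit of \(\Pcal\) induces a quasi-isomorphism \(F(M) \to F(\Pcal \otimes M)\).
  The morphism
  \[ \rho: F(\Rcal_N(M)) \longrightarrow R\Gamma(N,F(M)) \]
  adjoint to \(F(\Rcal_N(M)) \to F(\Pcal \otimes M) \xleftarrow{\sim} F(M)\) is an isomorphism, functorial in \(M\).
\end{prop}
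\begin{proof}
  As for \(R(K)\), we have \(\Lcal^n/\varpi^i = C(S^{n+1},\Ocal/\varpi^i)\) and \(\Bcal^n/\varpi^i = C(K^{n+1},\Ocal/\varpi^i)\).
  Setting \(x_0=1\) gives a homotopy which shows that the maps from \(\Ocal/\varpi^i\) to these two complexes are homotopy equivalences of complexes of \(\Ocal/\varpi^i\)-modules.
  This proves the first assertion.
  By Lemma \ref{lem:RK} the terms of \(F(\Pcal \otimes M)\) are acyclic for \(N\)-invariants, and \(F(\Pcal \otimes M)^N = F(\Rcal_N(M))\).
\end{proof}

We record two compatibilities.
First let \(f: K' \to K\) be a morphism of profinite groups which maps a closed normal subgroup \(N'\) isomorphically onto an open subgroup of \(N\).
The group \(S'\) attached to \((K',N')\) is a subgroup of \(S\).
Pulling back functions gives \(f^*\Pcal \to \Pcal'\), hence a morphism of complexes of \(K'/N'\)-modules
\begin{equation} \label{eq:restriction}
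  f^*\Rcal_N(M) \longrightarrow \Rcal_{N'}(f^*M).
\end{equation}
Next let \(N_1 \subset N\) be closed and normal in \(K\).
Let \(\Pcal_1\) and \(\Pcal_2\) be the algebras attached to \((K,N_1)\) and \((K/N_1,N/N_1)\).
The corresponding semi-simple Lie algebras are an ideal and a quotient of \(\sfrak\), so the corresponding groups are quotients of \(S\).
Pulling back and multiplying gives \(\Pcal_2 \otimes \Pcal_1 \to \Pcal\), hence
\begin{equation} \label{eq:transitivity}
  \Rcal_{N/N_1}(\Rcal_{N_1}(M)) = (\Pcal_2 \otimes \Pcal_1 \otimes M)^N \longrightarrow \Rcal_N(M).
\end{equation}

\begin{lemm} \label{lem:compat}
  After applying \(F\), the isomorphisms \(\rho\) identify \eqref{eq:restriction} with the base change morphism \(f^*R\Gamma(N,-) \to R\Gamma(N',f^*-)\).
  They identify \eqref{eq:transitivity} with the canonical isomorphism \(R\Gamma(N/N_1,R\Gamma(N_1,-)) \simeq R\Gamma(N,-)\).
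\end{lemm}
\begin{proof}
  Base change is adjoint to the pullback of the counit, and the canonical isomorphism is adjoint to the composite of the two counits.
  Both assertions thus follow from the definition of \(\rho\), because \(f^*\Pcal \to \Pcal'\) and \(\Pcal_2 \otimes \Pcal_1 \to \Pcal\) send \(1\) to \(1\).
\end{proof}

The next lemma explains the role of \(\Lcal\).

\begin{lemm} \label{lem:L}
  Let \(U\) be an open subgroup of \(S\).
  The functors \(M \mapsto C(S^{n+1},M)^U\) are exact on \(\Mcal(U)\), and the complex \(C(S^{\bullet+1},M)^U\) computes \(H^\bullet(U,M)\).
  If \(M\) is torsion-free, this complex equals \((\Lcal \otimes M)^U\).
\end{lemm}
\begin{proof}
  As a \(U\)-space, \(S^{n+1}\) is the product of \(U\) and a profinite set, whence exactness.
  The inclusion \(U \to S\) and any continuous \(U\)-equivariant retraction \(S \to U\) induce mutually inverse homotopy equivalences with the complex of homogeneous cochains of \(U\).
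  For the last assertion we may assume that \(M\) is a lattice.
  The coordinates of a \(U\)-equivariant map \(S^{n+1} \to M\) span a \(U\)-stable module.
  Since \(U\) has finite index, they belong to \(\Lcal^n\).
\end{proof}

\section{Representative functions and Lie algebra cohomology}
\label{sec:Lie}

\begin{assu} \label{assu}
  There is a continuous homomorphism from \(K\) to a Lie group whose restriction to \(N\) is injective.
\end{assu}

We may take this homomorphism \(\pi: K \to G\) to be surjective.
If \(N_1 \subset N\) is closed and normal in \(K\), the assumption passes to \((K,N_1)\).
It also passes to \((K/N_1,N/N_1)\), using \(G/\pi(N_1)\).

\begin{lemm} \label{lem:key}
  Suppose that Assumption \ref{assu} holds and that \(\nfrak\) is solvable.
  Then \(H^q(\nfrak,R(K)_E)=0\) for \(q>0\).
\end{lemm}
\begin{proof}
  Write \(R=R(K)_E\).
  We argue by induction on \(\dim \nfrak\), and may assume \(\nfrak \neq 0\).
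  Let \(\zfrak\) be the last non-zero term of the derived series of \(\nfrak\).
  It is abelian and \(K\)-stable.
  The exponential of a small \(K\)-stable \(\Zell\)-lattice in \(\zfrak\) is a subgroup \(Z \simeq \Zell^r\) of \(N\), closed and normal in \(K\).
  A basis of \(\zfrak\) acts on \(R\) by commuting derivations \(\partial_1,\dots,\partial_r\).

  We claim that there are \(x_1,\dots,x_r \in R\) with \(\partial_i x_j = \delta_{ij}\).
  Via \(\pi\), the algebra \(\zfrak\) is an abelian ideal of \(\Lie G\).
  By Ado's theorem \(\Lie G\) has a finite-dimensional representation over \(\Qell\) in which \(\zfrak\) acts faithfully by nilpotent endomorphisms.
  Integrate it to an open normal subgroup of \(G\) and induce to \(G\).
  The differential of the resulting representation \(\sigma\) is a direct sum of conjugates of the original one.
  So \(\zfrak\) still acts faithfully by nilpotent endomorphisms.
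  Let \(\Gbf\) be the Zariski closure of \(\sigma(G)\).
  After shrinking \(Z\), the Zariski closure of the image of \(Z\) is the vector group \(\Zbf = \exp(d\sigma(\zfrak)) \simeq \mathbb{G}_a^r\), and it is normal in \(\Gbf\).
  Now \(\Gbf\) is a \(\Zbf\)-torsor over the affine variety \(\Gbf/\Zbf\), so this torsor is trivial.
  Hence there is a \(\Zbf\)-equivariant morphism \(\Gbf \to \Zbf\).
  The negatives of its coordinates, pulled back to \(K\), prove the claim.

  The action of \(\zfrak\) on \(R\) is locally finite, so we have a Fitting decomposition \(R=R' \oplus R''\).
  Here \(R'\) is the subalgebra on which \(\zfrak\) acts locally nilpotently, and \(R''\) has no trivial subquotient.
  As \(\zfrak\) is abelian, \(H^\bullet(\zfrak,R'')=0\).
  The \(x_j\) lie in \(R'\), and Taylor's formula shows that \(R'\) is the polynomial ring \(R^{\zfrak}[x_1,\dots,x_r]\).
  Thus \(C^\bullet(\zfrak,R')\) is a polynomial de Rham complex, and \(H^q(\zfrak,R)=0\) for \(q>0\).

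  Finally \(R^{\zfrak} = \bigcup_n R(K/Z^{\ell^n})_E\).
  The Hochschild-Serre spectral sequence gives
  \[ H^q(\nfrak,R) = \varinjlim_n H^q\bigl(\nfrak/\zfrak, R(K/Z^{\ell^n})_E\bigr), \]
  and we conclude by the induction hypothesis for \((K/Z^{\ell^n},N/Z^{\ell^n})\).
\end{proof}

We return to arbitrary \(\nfrak\).
Let \(\Lambda = (\bigwedge^\bullet \sfrak_E^\vee)^{\sfrak}\), a complex in \(\Rep(S,E)\) with zero differential.
For any locally finite \(\sfrak\)-module \(W\) the inclusion
\begin{equation} \label{eq:Whitehead}
  \Lambda \otimes W^{\sfrak} \longrightarrow C^\bullet(\sfrak,W)
\end{equation}
is a quasi-isomorphism, by complete reducibility and the vanishing of cohomology for non-trivial simple modules \cite{CE}.

\begin{prop} \label{pro:CE}
  Suppose that Assumption \ref{assu} holds.
  Let \(V\) be a bounded complex in \(\Rep(K,E)\), and put \(I=\Bcal \otimes V\).
  \begin{enumerate}
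  \item The natural maps
    \begin{equation} \label{eq:zigzag}
      \Lambda \otimes I^{\nfrak} \longrightarrow C^\bullet(\nfrak,I) \longleftarrow C^\bullet(\nfrak,V)
    \end{equation}
    are \(K\)-equivariant, \(\Lambda\)-linear quasi-isomorphisms.
  \item There is a functorial quasi-isomorphism \((\Lambda \otimes \Bcal \otimes V)^N \to \Rcal_N(V)\).
  \item In \(D^b(\Rep(K,E))\), the inflation of \(\Rcal_N(V)\) is functorially a direct summand of \(C^\bullet(\nfrak,V)\), with cohomology \(H^\bullet(\nfrak,V)^N\).
  \end{enumerate}
\end{prop}
\begin{proof}
  The map \(V \to I\) is a quasi-isomorphism, hence so is the right arrow of \eqref{eq:zigzag}.
  For the left arrow it suffices to treat each term \(I^n\), for which it factors as
  \[ \Lambda \otimes (I^n)^{\nfrak} \longrightarrow C^\bullet(\sfrak,(I^n)^{\rfrak}) \longrightarrow C^\bullet(\nfrak,I^n). \]
  The first map is \eqref{eq:Whitehead}.
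  By Lemma \ref{lem:RK}, \(I^n\) is a direct sum of copies of \(R(K)_E\).
  It is therefore \(\rfrak\)-acyclic, by Lemma \ref{lem:key} for \((K,N_0)\).
  So the second map is a quasi-isomorphism by the Hochschild-Serre spectral sequence.

  The category \(\Mcal(S,E)\) is semi-simple, by Weyl's theorem and averaging over finite quotients of \(S\).
  For \(W\) in \(\Rep(S,E)\), Lemma \ref{lem:L}, Theorem \ref{thm:Lazard} and \eqref{eq:Whitehead} give natural isomorphisms
  \[ (H^q(\Lcal_E) \otimes W)^S \simeq H^q(S,W) \simeq (\Lambda^q \otimes W)^S. \]
  Hence \(H^q(\Lcal_E) \simeq \Lambda^q\).
  By semi-simplicity there is an \(S\)-equivariant homotopy equivalence \(\Lambda \to \Lcal_E\), which proves the second point.

  Since \(\nfrak\) acts trivially on \(\Lambda\), we have \((\Lambda \otimes I)^N = (\Lambda \otimes I^{\nfrak})^N\), and \(N\) acts smoothly on \(\Lambda \otimes I^{\nfrak}\).
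  Averaging over \(N\) is a \(K\)-equivariant projector of this complex onto its invariants.
  So the third point follows from the first two.
\end{proof}

\section{Finiteness with integral coefficients}
\label{sec:finite}

\begin{prop} \label{pro:finite}
  Suppose that Assumption \ref{assu} holds, and let \(A\) be a bounded complex of lattices.
  \begin{enumerate}
  \item Each \(H^q(\Rcal_N(A))\) is a finitely generated \(\Ocal\)-module.
  \item If \(N\) has no element of order \(\ell\), then \(H^q(\Rcal_N(A))=0\) for large \(q\).
  \item In general, for large \(n\) the identity of \(\tau_{>n}\Rcal_N(A)\) in \(D^+(\Mcal(H))\) is killed by a non-zero integer.
  \end{enumerate}
\end{prop}
\begin{proof}
  For the first point we may assume that \(A\) is a single lattice.
  Consider the exact sequence
  \[ 0 \to R(K) \to R(K)_E \to C(K,E/\Ocal) \to 0. \]
  Its last term is \(N_0\)-acyclic.
  So is its middle term, by Lemma \ref{lem:key} and Theorem \ref{thm:Lazard}.
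  Its \(N_0\)-invariants form the same sequence for \(K/N_0\), which is exact.
  Hence \(H^q(N_0,R(K))=0\) for \(q>0\).
  A torsion-free \(\Ocal\)-module is a filtered union of finite free ones, so by Lemma \ref{lem:RK} the complex \(\Bcal \otimes A\) is a resolution of \(A\) by \(N_0\)-acyclic objects.
  Thus \(Q = (\Bcal \otimes A)^{N_0}\) has cohomology \(H^q(N_0,A)\), which is finitely generated.

  Now \(\Rcal_N(A) = (\Lcal \otimes Q)^{\overline{N}}\), because the terms of \(\Lcal\) are flat with trivial action of \(N_0\).
  Lemma \ref{lem:L} gives a first quadrant spectral sequence
  \[ E_2^{p,q} = H^p(\overline{N},H^q(Q)) \Longrightarrow H^{p+q}(\Rcal_N(A)). \]
  Its terms are finitely generated by Theorem \ref{thm:Lazard}.
  This proves the first point.

  By Proposition \ref{pro:comparison}, \(H^q(\Rcal_N(A))/\varpi\) embeds in \(H^q(N,A/\varpi)\).
  If \(N\) has no element of order \(\ell\), this vanishes for large \(q\).
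  Nakayama's lemma gives the second point.

  In general choose an open normal subgroup \(K'\) of \(K\) such that \(N'=N \cap K'\) is torsion-free.
  Put \(\Delta=N/N'\) and \(H'=K'/N'\), an open subgroup of \(H\).
  The pairs \((K,N)\) and \((K,N')\) have the same algebra \(\Pcal\).
  So \(\Rcal_N(A) = M^\Delta\), where \(M=\Rcal_{N'}(A)\).
  Take \(n\) such that \(M\) has no cohomology in degree \(>n\), and let \(T=\tau_{>n}(M^\Delta)\).
  The inclusion \(M^\Delta \to M\) and the norm \(M \to M^\Delta\) are \(H'\)-equivariant, with composite \(|\Delta|\).
  Hence \(|\Delta|\) kills \(T\) in \(D^+(\Mcal(H'))\), and therefore kills \(\ind_{H'}^H T\) in \(D^+(\Mcal(H))\).
  Multiplication by \([H:H']\) on \(T\) factors through \(\ind_{H'}^H T\).
  So \(|\Delta|\,[H:H']\) kills \(T\).
\end{proof}

\section{Morphisms in Ekedahl's category}
\label{sec:morphisms}

The following is a variant of Jannsen's description of continuous cohomology \cite[\S 2]{Jan}.

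\begin{lemm} \label{lem:Hom}
  Let \(X,Y\) be bounded complexes in \(\Rep(K,E)\).
  There is an isomorphism
  \[ \Hom_{D^+(K,E)}(F_E X,F_E Y) \simeq H^0(K,\Hom_E(X,Y)), \]
  compatible with pullback along morphisms of profinite groups.
  It takes composition to the cup product, and a morphism of complexes to the corresponding invariant cocycle.
\end{lemm}
\begin{proof}
  For a lattice \(A\) and an object \((M_i)_i\) of \(\Acal(K)\) we have \(\Hom(F(A),(M_i)_i) = \varprojlim_i (A^\vee \otimes M_i)^K\).
  Tensoring with \(A^\vee\) and taking invariants both preserve injectives, so
  \[ R\Hom(F(A),-) = R\varprojlim R\Gamma(K,A^\vee \otimes -). \]
  Now write \(X=A_E\) and \(Y=B_E\) with bounded complexes of lattices \(A,B\).
  By Lemma \ref{lem:RK} the terms of \(A^\vee \otimes F(\Bcal \otimes B)\) are \(K\)-acyclic, and their invariants have surjective transition maps.
  So \(R\Hom(F(A),F(B))\) is computed by \(\Hom(F(A),F(\Bcal \otimes B))\).
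  This is the complex of homogeneous continuous cochains with values in \(\Hom_{\Ocal}(A,B)\).
  The composite of the morphisms represented by \(u: F(A) \to F(\Bcal \otimes B)\) and \(v: F(B) \to F(\Bcal \otimes B')\) is represented by \((1 \otimes v) \circ u\) followed by the multiplication of \(\Bcal\).
  This is the cup product.
  It remains to invert \(\ell\).
\end{proof}

For an object \(Y\) of \(D^+(H,E)\) put \(h^q(Y) = \Hom_{D^+(1,E)}(F_E(E)[-q],\res_1 Y)\).
We have \(\res_1 R\Gamma(N,-) = R\Gamma(N,\res_N -)\).
So Lemma \ref{lem:Hom} and adjunction give
\[ h^q(F_E X) = H^q(X), \qquad h^q(R\Gamma(N,F_E V)) = H^q(N,V). \]
Moreover a morphism \(u: F_E X \to R\Gamma(N,F_E V)\) corresponds by adjunction to a class \(c \in H^0(K,\Hom_E(X,V))\), and
\begin{equation} \label{eq:hq}
  h^q(u)(x) = \res_N(c) \circ x \qquad \text{for } x \in H^q(X).
\end{equation}

For a Lie algebra \(\gfrak\) let \(D(\gfrak)\) be the derived category of all \(\gfrak\)-modules.

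\begin{prop} \label{pro:HomLie}
  Let \(G\) be a compact Lie group with Lie algebra \(\gfrak\), and let \(X,Y\) be bounded complexes in \(\Rep(G,E)\).
  There is an isomorphism
  \[ \Hom_{D^+(G,E)}(F_E X,F_E Y) \simeq \Hom_{D(\gfrak)}(X,Y)^G. \]
  It is compatible with composition and with pullback along morphisms of compact Lie groups, and it takes \(F_E(f)\) to \(f\).
  In particular a morphism \(u: F_E X \to F_E Y\) is invertible if all \(h^q(u)\) are.
\end{prop}
\begin{proof}
  We have \(\Hom_{D(\gfrak)}(X,Y) = H^0(\gfrak,\Hom_E(X,Y))\), with composition given by the wedge product.
  So the isomorphism follows from Lemma \ref{lem:Hom} and Theorem \ref{thm:Lazard}.
  On normalized inhomogeneous locally analytic cochains, differentiation is
  \[ Dc(X_1,\dots,X_n) = \sum_{\sigma \in \mathfrak{S}_n} \operatorname{sgn}(\sigma) \frac{\partial^n}{\partial t_1 \cdots \partial t_n} c(e^{t_1X_{\sigma(1)}},\dots,e^{t_nX_{\sigma(n)}})\Big|_{t=0}. \]
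  It commutes with pullback.
  A normalized cochain vanishes when one of its arguments is \(1\), so Leibniz's rule gives \(D(c \cup c') = Dc \wedge Dc'\).
  For the last assertion, restriction to the trivial group shows that \(u\) corresponds to a quasi-isomorphism.
  Its inverse in \(D(\gfrak)\) is again \(G\)-invariant.
\end{proof}

\begin{coro} \label{cor:retraction}
  For a compact Lie group \(G\), the functor from \(D^b(\Rep(G,E))\) to the essential image of \(F_E\) has a left inverse.
  The functor \(F_E\) is full if and only if \(\gfrak\) is solvable.
\end{coro}
\begin{proof}
  Apply \eqref{eq:zigzag} with \(K=N=G\) and \(V=\Hom_E(X,Y)\).
  We obtain a \(G\)-stable decomposition
  \[ \Ext^\bullet_{\gfrak}(X,Y) = H^\bullet(I^{\gfrak}) \oplus \Lambda^{>0} \cdot \Ext^\bullet_{\gfrak}(X,Y). \]
  Take \(G\)-invariants in degree \(0\).
  The first summand becomes \(H^0(\Hom_G(X,\Bcal \otimes Y))\).
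  Since \(\Bcal \otimes Y\) is an injective resolution of \(Y\), this is \(\Hom_{D^b(\Rep(G,E))}(X,Y)\), embedded by the forgetful functor.
  Multiplication by \(\Lambda\) commutes with composition up to sign, so the second summands form a two-sided ideal.
  By Proposition \ref{pro:HomLie}, dividing by this ideal gives the left inverse.
  The ideal vanishes if \(\gfrak\) is solvable.
  Otherwise \(\Lambda^3 \neq 0\), and the ideal is non-zero for \(X=\Lambda^3\) in degree \(0\) and \(Y=E[3]\).
\end{proof}

\section{Necessity of the assumption}
\label{sec:obstruction}

\begin{lemm} \label{lem:efface}
  Let \(V\) be an object of \(\Rep(K,E)\) such that \(R\Gamma(N,F_E V)\) lies in the essential image of \(F_E\).
  Then there is an exact sequence \(0 \to V \to V' \to W \to 0\) in \(\Rep(K,E)\) such that \(N\) acts trivially on \(W\) and \(H^1(N,V) \to H^1(N,V')\) is zero.
\end{lemm}
\begin{proof}
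  Write \(R\Gamma(N,F_E V) \simeq F_E X\), and let \(W\) be the representation of \(H\) on the \(1\)-cocycles of \(X\).
  The inclusion \(W[-1] \to X\) gives a morphism \(F_E(W)[-1] \to R\Gamma(N,F_E V)\) which is surjective on \(h^1\).
  It corresponds to a class in \(H^1(K,\Hom_E(W,V))\), that is, to an extension \(V'\).
  By \eqref{eq:hq} the connecting map \(W \to H^1(N,V)\) of this extension is surjective.
\end{proof}

\begin{prop} \label{pro:converse}
  If \(R\Gamma(N,F_E V)\) lies in the essential image of \(F_E\) for all \(V\) in \(\Rep(K,E)\), then Assumption \ref{assu} holds.
\end{prop}
\begin{proof}
  Write \(R=R(K)_E\).
  We first show that \(H^1(\nfrak,R)=0\).
  Let \(V \subset R\) be a finite-dimensional subrepresentation.
  As \(R\) is injective, the inclusion extends to the representation \(V'\) of Lemma \ref{lem:efface}.
  So \(H^1(N,V) \to H^1(N,R)\) is zero for all \(V\), and \(H^1(N,R)=0\).
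  For an open normal subgroup \(K'\) of \(K\), the representation \(R \otimes E[K/K']\) is a sum of copies of \(R\).
  Theorem \ref{thm:Lazard} thus gives \((H^1(\nfrak,R) \otimes E[K/K'])^N=0\), whence \(H^1(\nfrak,R)^{N \cap K'}=0\).
  Since \(N\) acts smoothly on \(H^1(\nfrak,R)\), this space is zero.

  Next we show that \(\Ext^1_{\nfrak}(T,R)=0\) for every finite-dimensional \(\nfrak\)-module \(T\).
  We may assume that \(T\) is simple.
  Suppose that \(\Ext^1_{\nfrak}(T,R) = H^1(\nfrak,T^\vee \otimes R)\) is non-zero.
  It is a subquotient of the \(\nfrak\)-module \(T^\vee \otimes \nfrak_E^\vee \otimes R\) on which \(\nfrak\) acts trivially.
  So the trivial module occurs in \(T^\vee \otimes T'\) for some simple subquotient \(T'\) of \(\nfrak_E^\vee \otimes R\).
  In characteristic zero a tensor product of finite-dimensional semi-simple modules is semi-simple \cite[\S 6]{Bou}, so \(T \simeq T'\).
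  Hence \(T\) occurs in an irreducible object \(V\) of \(\Rep(K,E)\).
  The socle of \(V\) as an \(\nfrak\)-module is \(K\)-stable, so it equals \(V\), and \(T\) is a direct summand of \(V\).
  But \(H^1(\nfrak,V^\vee \otimes R)=0\), since \(V^\vee \otimes R\) is a sum of copies of \(R\).
  This is a contradiction.

  Now suppose that a non-zero \(z \in \nfrak\) acts trivially on \(R\).
  Then it acts trivially on every object of \(\Rep(K,E)\), in particular on \(\nfrak_E\), so it is central.
  By Ado's theorem \(z\) acts by a non-zero nilpotent endomorphism on some finite-dimensional \(\nfrak\)-module \(W_0\).
  Let \(T\) be a simple submodule of \(zW_0\), and put \(W=W_0 \otimes T^\vee\).
  Since \(z\) acts by zero on \(T\), the submodule \(zW = zW_0 \otimes T^\vee\) contains \(T \otimes T^\vee\).
  So there is \(w \in W\) such that \(zw\) is non-zero and \(\nfrak\)-invariant.
  By the previous paragraph the map \(zw \mapsto 1\) extends to a morphism of \(\nfrak\)-modules \(\varphi: W \to R\).
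  Then \(1=z\varphi(w)=0\), which is absurd.

  Thus \(\nfrak\) acts faithfully on \(R\), hence on some finite-dimensional subrepresentation \(V\).
  The kernel of \(N \to \mathrm{GL}(V)\) is finite, so it injects into a finite quotient \(Q\) of \(K\).
  The homomorphism \(K \to \mathrm{GL}(V) \times Q\) is injective on \(N\).
\end{proof}

\begin{prop} \label{pro:example}
  For every \(\ell\) there is a pro-\(\ell\) group \(K\), topologically generated by three elements, with a central subgroup \(N \simeq \Zell\) such that Assumption \ref{assu} fails and \(R\Gamma(N,F_E(E))\) is not in the essential image of \(F_E\).
\end{prop}
\begin{proof}
  On \(\Omega=\Zell[[t]]\) consider the continuous linear form
  \[ \lambda\Bigl(\sum_n a_n t^n\Bigr) = \sum_{k \geq 0} \ell^k a_{k^2}. \]
  If \(P\) is a monic polynomial of degree \(e\), then \(\lambda(t^{k^2-e}P)=\ell^k\) for large \(k\).
  By Weierstrass preparation, \(\lambda\) therefore vanishes on no non-zero ideal.
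  Let \(U=\Omega \times \Omega \times \Zell\) with the group law
  \[ (x,y,z)(x',y',z') = (x+x',\,y+y',\,z+z'+\lambda(xy')). \]
  The pairing \(\lambda(xy)\) is non-degenerate, so the centre of \(U\) is the last factor \(N=\Zell\).
  Let \(K=U \rtimes \Zell\), where a generator \(\gamma\) of \(\Zell\) acts by \((x,y,z) \mapsto ((1+t)x,(1+t)^{-1}y,z)\).
  This pro-\(\ell\) group is topologically generated by \((1,0,0)\), \((0,1,0)\) and \(\gamma\), and \(N\) is central in it.

  Let \(J\) be a closed normal subgroup of \(K\) with \(J \cap N=1\).
  Then \([J \cap U,U] \subset J \cap N=1\), so \(J \cap U\) is central in \(U\), hence trivial.
  Thus \(K/J\) contains \(\Omega\) and is not a Lie group.
  So Assumption \ref{assu} fails.
  If the last assertion were false, Lemma \ref{lem:efface} would give a representation \(V'\) of \(K\) on which \(N\) acts unipotently.
  This action is non-trivial because \(H^1(N,E) \neq 0\) maps to zero in \(H^1(N,V')\).
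  It is therefore faithful, and Assumption \ref{assu} would hold.
\end{proof}

\section{Two Nomizu-van Est theorems}
\label{sec:main}

\begin{theo} \label{thm:main}
  Let \(K\) be a profinite group, \(N\) a closed normal subgroup which is an \(\ell\)-adic Lie group, and \(H=K/N\).
  The following conditions are equivalent.
  \begin{enumerate}[(a)]
  \item Some continuous homomorphism from \(K\) to an \(\ell\)-adic Lie group is injective on \(N\).
  \item For every \(V\) in \(\Rep(K,E)\), the object \(R\Gamma(N,F_E V)\) of \(D^+(H,E)\) lies in the essential image of \(F_E\).
  \item \(\Rcal_N\) induces an exact functor making the following square commute up to an isomorphism of functors.
    \[ \begin{tikzcd}[column sep=6em]
      D^b(\Rep(K,E)) \arrow[r, "{\Rcal_N}"] \arrow[d, "{F_E}"'] & D^b(\Rep(H,E)) \arrow[d, "{F_E}"] \\
      D^+(K,E) \arrow[r, "{R\Gamma(N,-)}"] & D^+(H,E)
    \end{tikzcd} \]
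  \end{enumerate}
  When they hold, the isomorphism is induced by \(\rho\), and we have the following properties.
  \begin{enumerate}
  \item Functorially in \(V\), we have \(\Rcal_N(V) \simeq (\Lambda \otimes \Bcal \otimes V)^N\).
    Its inflation is a direct summand of \(C^\bullet(\nfrak,V)\) in \(D^b(\Rep(K,E))\), with cohomology \(H^\bullet(\nfrak,V)^N\).
  \item The compatibilities of Lemma \ref{lem:compat} hold, and \eqref{eq:transitivity} is an isomorphism on \(D^b(\Rep(K,E))\).
  \item If \(N\) has no element of order \(\ell\), then (c) and property 2 also hold with \(\Ocal\) and \(F\) in place of \(E\) and \(F_E\).
    Otherwise \(R\Gamma(N,F(\Ocal))\) does not come from \(D^b(\Rep(H,\Ocal))\).
  \item If \(H\) is a Lie group, every functor making the square in (c) commute is isomorphic to \(\Rcal_N\).
  \end{enumerate}
\end{theo}
\begin{proof}
  Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{pro:converse}.

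  Assume (a).
  Let \(\mathcal{D}\) be the essential image of \(D^b(\Rep(H,\Ocal))[\ell^{-1}]\) in \(D^+(\Mcal(H))[\ell^{-1}]\).
  By Lemma \ref{lem:models}, the functor \(M \mapsto M_E\) is an equivalence from \(\mathcal{D}\) to \(D^b(\Rep(H,E))\), under which \(F\) corresponds to \(F_E\).
  Let \(A\) be a bounded complex of lattices for \(K\).
  By Proposition \ref{pro:finite}, for large \(n\) the map \(\tau_{\leq n}\Rcal_N(A) \to \Rcal_N(A)\) becomes an isomorphism after inverting \(\ell\), and its source has finitely generated total cohomology.
  So \(\Rcal_N(A)\) lies in \(\mathcal{D}\), and it corresponds to \(\Rcal_N(A_E)\).
  Proposition \ref{pro:comparison} now gives (c).

  Property 1 is Proposition \ref{pro:CE}.
  The compatibilities in property 2 follow by inverting \(\ell\) in Lemma \ref{lem:compat}, since all pairs occurring there satisfy (a).
  In particular \(F_E\) takes \eqref{eq:transitivity} to an isomorphism.
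  Applying \(h^q\) shows that \eqref{eq:transitivity} is a quasi-isomorphism.

  Suppose that \(N\) has no element of order \(\ell\).
  Then \(\Rcal_N(A)\) has finitely generated total cohomology by Proposition \ref{pro:finite}, and the integral form of (c) follows from Lemma \ref{lem:models} and Proposition \ref{pro:comparison}.
  The same applies to \(N_1\).
  So both sides of \eqref{eq:transitivity} have finitely generated cohomology in each degree.
  This map is a quasi-isomorphism modulo \(\varpi\) by Lemma \ref{lem:compat}, hence a quasi-isomorphism by Nakayama's lemma.

  Suppose instead that \(N\) has a subgroup \(C\) of order \(\ell\).
  Choose a finite quotient \(Q\) of \(N\) into which \(C\) injects, and let \(k=\Ocal/\varpi\).
  By \cite{Eve}, \(H^\bullet(C,k)\) is a finite module over \(H^\bullet(Q,k)\).
  So the restriction map, which factors through \(H^\bullet(N,k)\), is non-zero in infinitely many degrees.
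  An isomorphism \(R\Gamma(N,F(\Ocal)) \simeq F(B)\) with \(B\) a bounded complex of lattices would give \(H^\bullet(N,k) \simeq H^\bullet(B/\varpi)\), which is impossible.

  Property 4 follows by applying the left inverse of Corollary \ref{cor:retraction}.
\end{proof}

\begin{coro} \label{cor:cases}
  Let \(N\) be a compact \(\ell\)-adic Lie group.
  \begin{enumerate}
  \item The conditions of Theorem \ref{thm:main} hold for \(K=N \rtimes H\), with \(H\) any profinite group.
    If moreover \(N\) acts trivially on \(H^\bullet(\nfrak,V)\), then \(R\Gamma(N,F_E V) \simeq F_E(\res_H C^\bullet(\nfrak,V))\).
  \item They hold for every profinite group \(K\) containing \(N\) as a closed normal subgroup if and only if the centre of \(N\) is finite.
  \end{enumerate}
\end{coro}
\begin{proof}
  The group \(\Aut(N)\) is a compact Lie group \cite[Theorem 5.7 and Chapter 8]{DDMS}.
  For the first point, condition (a) is given by \(K \to N \rtimes \Aut(N)\), and the formula is property 1 restricted to \(H\).
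  If the centre of \(N\) is finite, use the product of \(\Aut(N)\) with a finite quotient of \(K\) into which this centre injects.
  If it is infinite, it contains a copy of \(\Zell\).
  The central product of \(N\) with the group of Proposition \ref{pro:example} along this copy then violates (a).
\end{proof}

In the setting of \cite[Theorem 11.1]{Tai} the algebraic group is a semi-direct product but \(K\) need not be.
For non-unipotent \(\Nbf\) one cannot in general enlarge \(K\) to a compact semi-direct product, as is done in \cite[Proposition 8.3]{Tai}.
We use the splitting of the Lie algebra instead.
Write \(\Rep_{\alg}\) for finite-dimensional algebraic representations over \(E\).

\begin{theo} \label{thm:alg}
  Let \(\Nbf\) be a connected linear algebraic group over \(\Qell\), with an action of a linear algebraic group \(\Hbf\), and put \(\Gbf=\Nbf \rtimes \Hbf\).
  For a compact open subgroup \(K\) of \(\Gbf(\Qell)\) put \(N_K=K \cap \Nbf(\Qell)\) and \(H_K=K/N_K \subset \Hbf(\Qell)\).
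  There are isomorphisms in \(D^+(H_K,E)\)
  \[ \mu_{\Nbf,\Hbf,K}(V): F_E(C^\bullet(\nfrak,V)) \xrightarrow{\ \sim\ } R\Gamma(N_K,F_E V), \]
  functorial in the object \(V\) of \(D^b(\Rep_{\alg}(\Gbf))\), where \(C^\bullet(\nfrak,V)\) is viewed as a complex in \(\Rep_{\alg}(\Hbf)\).
  They satisfy the following compatibilities.
  \begin{enumerate}
  \item Let \(\Hbf'\) be an algebraic subgroup of \(\Hbf\), and \(K'\) an open subgroup of \(K \cap (\Nbf \rtimes \Hbf')(\Qell)\).
    Then \(\mu_{\Nbf,\Hbf',K'}\) is the composite of \(\res_{H_{K'}} \mu_{\Nbf,\Hbf,K}\) with the base change morphism \(\res_{H_{K'}} R\Gamma(N_K,-) \to R\Gamma(N_{K'},\res_{K'}-)\).
  \item Suppose that \(\Gbf=\Nbf_1 \rtimes (\Nbf_2 \rtimes \Hbf)\) and \(\Nbf=\Nbf_1 \rtimes \Nbf_2\).
    Put \(N_1=K \cap \Nbf_1(\Qell)\) and \(N_2=N_K/N_1\).
    Under the natural isomorphisms \(C^\bullet(\nfrak,V) \simeq C^\bullet(\nfrak_2,C^\bullet(\nfrak_1,V))\) and \(R\Gamma(N_K,-) \simeq R\Gamma(N_2,R\Gamma(N_1,-))\), we have
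    \[ \mu_{\Nbf,\Hbf,K}(V) = R\Gamma\bigl(N_2,\mu_{\Nbf_1,\Nbf_2 \rtimes \Hbf,K}(V)\bigr) \circ \mu_{\Nbf_2,\Hbf,K/N_1}(C^\bullet(\nfrak_1,V)). \]
  \end{enumerate}
\end{theo}
\begin{proof}
  Let \(P=U(\nfrak_E) \otimes \bigwedge^\bullet \nfrak_E\) be the standard resolution of \(E\).
  It is a complex of modules over \(\gfrak=\nfrak \rtimes \hfrak\), with \(\nfrak\) acting by left multiplication and \(\hfrak\) by derivations.
  Let \(C(V)\) be the complex \(C^\bullet(\nfrak,V)\) on which \(\Gbf\) acts through its quotient \(\Hbf\).
  The diagram
  \begin{equation} \label{eq:counit}
    C(V) = \Hom_{\nfrak}(P,V) \longrightarrow \Hom_E(P,V) \xleftarrow{\ \sim\ } V
  \end{equation}
  defines an element \(\epsilon_V\) of \(\Hom_{D(\gfrak)}(C(V),V) = H^0(\gfrak,\Hom_E(C(V),V))\), natural in \(V\).
  This space is an algebraic representation of \(\Gbf\) on which \(\gfrak\) acts trivially.
  So the connected group \(\Nbf\) acts trivially on it.
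  The group \(\Hbf(\Qell)\) fixes \(\epsilon_V\), because it acts on the whole diagram \eqref{eq:counit} compatibly with its action on \(\gfrak\).
  Hence \(\epsilon_V\) is \(K\)-invariant.
  By Proposition \ref{pro:HomLie} it defines a morphism \(F_E(C(V)) \to F_E V\) in \(D^+(K,E)\).
  We let \(\mu=\mu_{\Nbf,\Hbf,K}(V)\) be its adjoint.
  It is natural for morphisms of complexes, hence on the derived category.

  By \eqref{eq:hq} and Proposition \ref{pro:HomLie} for \(N_K\), the map \(h^q(\mu)\) is
  \[ H^q(C(V)) \longrightarrow \Ext^q_{\nfrak}(E,V)^{N_K}, \qquad x \longmapsto \epsilon_V \circ x. \]
  The group \(N_K\) acts trivially on \(\Ext^q_{\nfrak}(E,V)\), again by connectedness.
  The complex \(\Hom_E(P,V)\) is a resolution of \(V\) by injective \(\nfrak\)-modules, and \(C(V)\) is its subcomplex of invariants.
  So \(h^q(\mu)\) is bijective.
  By Theorem \ref{thm:main} the target of \(\mu\) lies in the essential image of \(F_E\).
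  Hence \(\mu\) is an isomorphism by the last assertion of Proposition \ref{pro:HomLie}.

  By adjunction and Proposition \ref{pro:HomLie}, both compatibilities reduce to identities between the morphisms \(\epsilon\).
  The first says that \(\epsilon_V\) restricts to the analogous morphism for \(\nfrak \rtimes \hfrak'\), which is clear from \eqref{eq:counit}.
  For the second, use indices \(1\) and \(2\) for the objects attached to \((\Nbf_1,\Nbf_2 \rtimes \Hbf)\) and \((\Nbf_2,\Hbf)\).
  We must show that \(\epsilon_V=\epsilon_{1,V} \circ \epsilon_{2,C_1(V)}\) in \(D(\gfrak)\).
  The complex \(P\) is the enveloping algebra of the differential graded Lie algebra given by the cone of the identity of \(\nfrak_E\).
  By the Poincaré-Birkhoff-Witt theorem, multiplication \(P_1 \otimes P_2 \to P\) is an isomorphism of complexes.
  It is clearly equivariant for \(\nfrak_1\) and \(\hfrak\).
  It is equivariant for \(Y \in \nfrak_2\) because \(Yab=[Y,a]b+aYb\).
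  So it identifies \(\Hom_E(P,V)\) with \(\Hom_E(P_2,\Hom_E(P_1,V))\).
  On \(\nfrak\)-invariants this is the isomorphism \(C(V) \simeq C_2(C_1(V))\) of \cite[Lemma 9.1]{Tai}.
  The identity now follows from the commutative diagram
  \[ \begin{tikzcd}
    C_2(C_1(V)) \arrow[r] \arrow[dr] & \Hom_E(P_2,C_1(V)) \arrow[d] & C_1(V) \arrow[l, "{\sim}"'] \arrow[d] & \\
    & \Hom_E(P_2,\Hom_E(P_1,V)) & \Hom_E(P_1,V) \arrow[l, "{\sim}"'] & V \arrow[l, "{\sim}"']
  \end{tikzcd} \]
  of complexes of \(\gfrak\)-modules.
\end{proof}

\begin{rema}
  Theorem \ref{thm:main} also applies in the adelic situation of \cite[Corollary 11.3]{Tai}.
  Let \(\Nbf\) be a unipotent normal subgroup of a linear algebraic group \(\Gbf\) over \(\mathbb{Q}\), not necessarily admitting a complement.
  Let \(K\) be compact open in \(\Gbf(\mathbb{A}_f)\).
  Then \(N_K=K \cap \Nbf(\mathbb{A}_f)\) is the product of a torsion-free Lie group \(N_\ell\) and a group \(N^{(\ell)}\) of pro-order prime to \(\ell\).
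  For a bounded complex of lattices \(A\) we have \(R\Gamma(N^{(\ell)},F(A))=F(A^{N^{(\ell)}})\).
  The projection \(K/N^{(\ell)} \to \Gbf(\Qell)\) is injective on \(N_\ell\).
  Hence
  \[ R\Gamma(N_K,F(A)) \simeq F\bigl(\Rcal_{N_\ell}(A^{N^{(\ell)}})\bigr) \]
  comes functorially from \(D^b(\Rep(K/N_K,\Ocal))\), for every prime \(\ell\).
\end{rema}

\end{document}
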